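\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RN}{{\mathbb R}^N}

\begin{document}

\title{A short proof of the refined asymptotic expansions\\
for inhomogeneous fractional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of
[K.~Ishige and T.~Kawakami, arXiv:2109.14193] on higher order asymptotic
expansions, in weighted $L^q$ spaces, of solutions to inhomogeneous fractional
diffusion equations. Every assertion of the theorem follows from one pointwise
inequality for the space-time Taylor remainder of the fractional heat kernel.
\end{abstract}

\section{Introduction}

We consider the Cauchy problem
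\begin{equation}\label{eq:P}
 \partial_tu+(-\Delta)^{\frac\theta2}u=f(x,t)\quad\text{in }\RN\times(0,\infty),
 \qquad u(x,0)=\varphi(x)\quad\text{in }\RN,
\end{equation}
where $N\ge1$ and $0<\theta<2$. The associated heat kernel is
$$
 G_\theta(x,t):=(2\pi)^{-N}\int_{\RN}e^{ix\cdot\xi-t|\xi|^\theta}\,d\xi .
$$
If the data decay fast enough, then $u$ approaches a multiple of $G_\theta$ as
$t\to\infty$, with corrections determined by the moments of $\varphi$ and $f$.
Ishige and Kawakami \cite[Theorem~1.1]{IK} identified these corrections to
arbitrary order and estimated the error in weighted $L^q$ spaces. Our purpose is
to give a simpler proof of their theorem in its full generality.

For $\theta=2$, expansions for data with moments up to order $K$ were developed
in \cite{IIK,IK12}; see also \cite{KO}. For $\theta<2$ the kernel decays only like
$|x|^{-N-\theta}$, so its absolute moments of order $K\ge\theta$ are infinite.
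The range $K<\theta$ was treated in \cite{IKK}; for the leading term see also
\cite{V}. Ishige, Kawakami and Michihisa \cite{IKM} removed the restriction on
$K$, but for $f\ne0$ their profile involves an auxiliary function. The explicit
profile of \cite{IK} comes from expanding the kernel in time as well as in space,
an idea that \cite{IK} traces to Fujigaki and Miyakawa \cite{FM}. We know of no
proof of the resulting theorem other than the original one.

Our notation is mostly that of \cite{IK}. We write $\|\cdot\|_q$ for the norm of
$L^q(\RN)$ and put
$$
 |||h|||_{q,\ell}:=\big\||x|^\ell h\big\|_q,\qquad
 \|h\|_{L^1_K}:=\|h\|_1+|||h|||_{1,K},\qquad
 M_\alpha(h):=\int_{\RN}x^\alpha h(x)\,dx .
$$
The space $L^1_K$ consists of the functions with $\|h\|_{L^1_K}<\infty$.
Let ${\mathbb N}_0:=\{0,1,2,\dots\}$. Given $K\ge0$ and $1\le q\le\infty$, let
$$
 a:=\frac N\theta\Big(1-\frac1q\Big),\qquad
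 \Lambda:=\big\{(\alpha,m)\in{\mathbb N}_0^N\times{\mathbb N}_0:\
 |\alpha|\le K,\ m\le K/\theta\big\},
$$
and define
\begin{align*}
 g_{\alpha,m}(x,t)&:=\frac{(-1)^{|\alpha|+m}}{\alpha!\,m!}
 (\partial_t^m\partial_x^\alpha G_\theta)(x,t+1),\\
 E_{K,q}[f](t)&:=(t+1)^{\frac K\theta}\big[t^a\|f(t)\|_q+\|f(t)\|_1\big]
 +t^a|||f(t)|||_{q,K}+|||f(t)|||_{1,K}.
\end{align*}

The theorem reads as follows.

\begin{theorem}[Ishige and Kawakami]\label{Theorem:1.1}
Let $N\ge1$, $0<\theta<2$, $0\le\ell\le K$, and $1\le q\le\infty$. Suppose that
$\varphi\in L^1_K$, that $f$ is measurable in $\RN\times(0,\infty)$, and that
\begin{equation}\label{eq:hyp}
 E_{K,q}[f]\in L^1(0,\tau)\quad\text{for every }\tau>0.
\end{equation}
Consider the solution
$$
 u(x,t)=\int_{\RN}G_\theta(x-y,t)\varphi(y)\,dy
 +\int_0^t\!\int_{\RN}G_\theta(x-y,t-s)f(y,s)\,dy\,ds
$$
of \eqref{eq:P} and the profile
$$
 w(x,t):=\sum_{(\alpha,m)\in\Lambda}
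 \Big\{M_\alpha(\varphi)+\int_0^t(s+1)^mM_\alpha(f(s))\,ds\Big\}\,g_{\alpha,m}(x,t).
$$
\begin{itemize}
\item[\rm(a)] For every $\tau>0$,
$$
 \sup_{0<t<\tau}t^a\,|||u(t)-w(t)|||_{q,\ell}<\infty .
$$
\item[\rm(b)] There is a constant $C>0$ with the following property. Given
$\varepsilon>0$ and $T>0$, all sufficiently large $t$ satisfy
$$
 t^{a-\frac\ell\theta}|||u(t)-w(t)|||_{q,\ell}
 \le\varepsilon t^{-\frac K\theta}+Ct^{-\frac K\theta}\int_T^tE_{K,q}[f](s)\,ds .
$$
\item[\rm(c)] If $E_{K,q}[f]\in L^1(0,\infty)$, then
$$
 \lim_{t\to\infty}t^{a+\frac{K-\ell}\theta}|||u(t)-w(t)|||_{q,\ell}=0 .
$$
\end{itemize}
\end{theorem}

Assertions (a), (b) and (c) are (1.6), (1.8) and (1.9) of \cite{IK}. The
continuity of $u$, which is assumed there, is not needed.
Condition \eqref{eq:hyp} is written in \cite{IK} as
$E_{K,q}[f]\in L^1_{\rm loc}(0,\infty)$. Integrability up to $t=0$ is used in that
paper and cannot be omitted; see Remark~\ref{Remark:3.2}.

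Let us describe the method. We start, as \cite{IK} does, from the remainder
$$
 {\mathcal R}(x,y,t,s):=G_\theta(x-y,t-s)-\sum_{(\alpha,m)\in\Lambda}
 \frac{(-y)^\alpha(-s)^m}{\alpha!\,m!}(\partial_t^m\partial_x^\alpha G_\theta)(x,t).
$$
By the definitions of $u$ and $w$,
\begin{equation}\label{eq:rep}
\begin{split}
 u(x,t)-w(x,t)&=\int_{\RN}{\mathcal R}(x,y,t+1,1)\varphi(y)\,dy\\
 &\quad+\int_0^t\!\int_{\RN}{\mathcal R}(x,y,t+1,s+1)f(y,s)\,dy\,ds .
\end{split}
\end{equation}
In \cite{IK} the kernel ${\mathcal R}$ is divided into a remainder in time and
several remainders in space. These are estimated separately in weighted norms,
by means of an intermediate Taylor order, a variable cut-off radius, an auxiliary
weight exponent and three ranges of $s$ (see \cite[Lemmas~3.1--3.4]{IK}).

We leave ${\mathcal R}$ whole and treat $(y,s)$ as a single increment, measured by
$$
 \rho(x,t):=\max\{|x|,t^{1/\theta}\}.
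$$
In terms of $\lambda:=\rho(y,s)/\rho(x,t)$ we prove that
\begin{equation}\label{eq:key}
 |{\mathcal R}(x,y,t,s)|\le C\lambda^K\min\{1,\lambda\}^\delta\,
 \big[H(x-y,t-s)+H(x,t)\big],
\end{equation}
where $\delta>0$ and $H$ is an integrable kernel with the same scaling as
$G_\theta$. The denominator of $\lambda^K$ supplies both the weight $|x|^\ell$
and the decay in $t$. Its numerator is the weight that appears in $E_{K,q}[f]$.
The factor $\min\{1,\lambda\}^\delta$ tends to zero as $t\to\infty$ and produces
the $\varepsilon$ in (b). After \eqref{eq:key}, only the unweighted Young
inequality and one application of dominated convergence are needed.

To prove \eqref{eq:key} we use Taylor's theorem if $\lambda\le1/2$ and the
triangle inequality otherwise. This is a space-time version of the alternative
between $|x|\ge2|y|$ and $|x|<2|y|$ in \cite[Lemma~2.2(a)]{IKM} and
\cite[Lemma~3.2(a)]{IK}. Comparing homogeneous norms in this way is a classical
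device in the theory of singular integrals and Hardy spaces; see \cite{FS}.

Section~2 contains the standard bound on the derivatives of $G_\theta$. In
Section~3 we prove \eqref{eq:key} and deduce Theorem~\ref{Theorem:1.1}.

\section{Preliminaries}

Constants $C$ and $c$ are positive and depend only on $N$, $\theta$, $K$, $q$ and
the orders of the derivatives involved. The function $G_\theta$ is real-valued and
smooth for $t>0$. The one further property that we use is known; see
\cite[(2.2) and Lemma~2.1]{IKM}, and also \cite{DZZ}. It is quoted in
\cite[(2.1)]{IK}. For completeness we prove it by the usual dyadic decomposition
(cf.\ \cite[Chapter~VI]{St}).

\begin{lemma}\label{Lemma:2.1}
Let $\alpha\in{\mathbb N}_0^N$, $m\in{\mathbb N}_0$, and $m':=\max\{m,1\}$. Then
\begin{equation}\label{eq:G}
 |(\partial_t^m\partial_x^\alpha G_\theta)(x,t)|
 \le C\,t^{m'-m}\rho(x,t)^{-N-|\alpha|-\theta m'},\qquad x\in\RN,\ t>0 .
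\end{equation}
\end{lemma}

\begin{proof}
Put $b:=N+|\alpha|+\theta m$. Take a smooth $\chi\ge0$ supported in
$\{1/2\le|\xi|\le2\}$ with $\sum_{j\in{\mathbb Z}}\chi(2^{-j}\xi)=1$ for
$\xi\ne0$, and let
$$
 \Phi(x,t):=(2\pi)^{-N}\int_{\RN}e^{ix\cdot\xi-t|\xi|^\theta}
 (i\xi)^\alpha(-|\xi|^\theta)^m\chi(\xi)\,d\xi .
$$
Integration by parts gives
$(1+|x|^2)^n|\Phi(x,t)|\le C_n(1+t)^{2n}\exp(-2^{-\theta}t)$ for every
$n\in{\mathbb N}_0$. Hence $|\Phi|\le C(1+\rho)^{-b-1}$, and with
$\rho=\rho(x,t)$ we get
\begin{equation}\label{eq:dyadic}
\begin{split}
 |(\partial_t^m\partial_x^\alpha G_\theta)(x,t)|
 &=\Big|\sum_{j\in{\mathbb Z}}2^{jb}\Phi(2^jx,2^{j\theta}t)\Big|\\
 &\le C\sum_{j\in{\mathbb Z}}2^{jb}(1+2^j\rho)^{-b-1}\le C\rho^{-b}.
\end{split}
\end{equation}
This is \eqref{eq:G} unless $m=0$ and $|x|>t^{1/\theta}$.

For that case, \eqref{eq:dyadic} with $m=1$ gives
$|\partial_t\partial_x^\alpha G_\theta|\le C|x|^{-N-|\alpha|-\theta}$. So
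$\partial_x^\alpha G_\theta(\cdot,t)$ converges locally uniformly in
$\RN\setminus\{0\}$ as $t\to0$. The limit is zero, because $G_\theta(\cdot,t)$
tends to the Dirac mass in the sense of distributions. Integrating from time $0$,
we obtain $|(\partial_x^\alpha G_\theta)(x,t)|\le Ct|x|^{-N-|\alpha|-\theta}$, as
required.
\end{proof}

\section{Proof of Theorem~\ref{Theorem:1.1}}

Let $L$ be the least value of $|\alpha|+\theta m$ over $(\alpha,m)\notin\Lambda$.
Then $L>K$, so there is $\delta\in(0,1)$ with $(1-\delta)L=K+\delta$. Define
$$
 H(x,t):=t^\delta\rho(x,t)^{-N-\theta\delta}
 =t^{-\frac N\theta}\max\{1,t^{-\frac1\theta}|x|\}^{-N-\theta\delta}.
$$
Lemma~\ref{Lemma:2.1} and scaling show that
\begin{equation}\label{eq:H}
 |G_\theta|\le CH,\qquad \|H(t)\|_1\le C,\qquad \|H(t)\|_q\le Ct^{-a}.
\end{equation}

\begin{lemma}\label{Lemma:3.1}
Inequality \eqref{eq:key}, with $\lambda=\rho(y,s)/\rho(x,t)$, holds for all
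$x,y\in\RN$ and $0<s<t$.
\end{lemma}

\begin{proof}
Write $d:=\rho(x,t)$ and $\mu:=t/d^\theta$. Then
\begin{equation}\label{eq:ratios}
 \mu\le1,\qquad |y|/d\le\lambda,\qquad s/d^\theta\le\min\{\lambda^\theta,\mu\},
 \qquad H(x,t)=d^{-N}\mu^\delta .
\end{equation}
For $0\le\sigma\le1$ let
$$
 P_{\alpha,m}(\sigma):=\frac{(-y)^\alpha(-s)^m}{\alpha!\,m!}
 (\partial_t^m\partial_x^\alpha G_\theta)(x-\sigma y,t-\sigma s),
$$
so that ${\mathcal R}=G_\theta(x-y,t-s)-\sum_\Lambda P_{\alpha,m}(0)$.

If $\lambda\le1/2$, then either $d=|x|$ and $|y|\le|x|/2$, or $d^\theta=t$ and
$s\le2^{-\theta}t$. In both cases $\rho(x-\sigma y,t-\sigma s)\ge cd$. The same
bound is trivial if $\sigma=0$. Therefore, whenever $\lambda\le1/2$ or $\sigma=0$,
Lemma~\ref{Lemma:2.1} and \eqref{eq:ratios} give
\begin{equation}\label{eq:term}
 |P_{\alpha,m}(\sigma)|
 \le Cd^{-N}\Big(\frac{|y|}d\Big)^{|\alpha|}\Big(\frac s{d^\theta}\Big)^m\mu^{m'-m}
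 \le Cd^{-N}\lambda^{|\alpha|}\min\{\lambda^{\theta m},\mu\}.
\end{equation}

\emph{The case $\lambda>1/2$.} Here $1\le2^K\lambda^K$, and
$\lambda^{|\alpha|}\le2^K\lambda^K$ for $(\alpha,m)\in\Lambda$. By
\eqref{eq:term}, \eqref{eq:H} and $\mu\le\mu^\delta$,
$$
 |{\mathcal R}|\le|G_\theta(x-y,t-s)|+C\lambda^Kd^{-N}\mu
 \le C\lambda^K\big[H(x-y,t-s)+H(x,t)\big].
$$
This proves \eqref{eq:key}, since $\min\{1,\lambda\}>1/2$.

\emph{The case $\lambda\le1/2$.} Let $n:=1+\max_\Lambda(|\alpha|+m)$. Apply
Taylor's theorem with Lagrange's remainder to
$\sigma\mapsto G_\theta(x-\sigma y,t-\sigma s)$ on $[0,1]$. For some
$\sigma\in(0,1)$ it gives
$$
 G_\theta(x-y,t-s)=\sum_{|\alpha|+m<n}P_{\alpha,m}(0)
 +\sum_{|\alpha|+m=n}P_{\alpha,m}(\sigma).
$$
Every index in $\Lambda$ occurs in the first sum, and these terms cancel in
${\mathcal R}$. Each of the finitely many remaining terms has
$|\alpha|+\theta m\ge L$. Hence \eqref{eq:term} yields
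\[
 |{\mathcal R}|\le Cd^{-N}\min\{\lambda^L,\mu\}
 \le Cd^{-N}\lambda^{(1-\delta)L}\mu^\delta=C\lambda^{K+\delta}H(x,t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:1.1}]
Fix $t>0$. The hypotheses give $\varphi\in L^1_K$ and
$\int_0^t\|f(s)\|_{L^1_K}\,ds<\infty$. So the integrals defining $u$ and $w$
converge absolutely, and \eqref{eq:rep} holds, for almost every $x$. For $s\ge0$
put
$$
 W_t(y,s):=\rho(y,s+1)^K\min\big\{1,t^{-\frac1\theta}\rho(y,s+1)\big\}^\delta .
$$
We have $(t+1)^{\frac{K-\ell}\theta}|x|^\ell\le\rho(x,t+1)^K$ and
$t^{1/\theta}\le\rho(x,t+1)$. Thus, for $0\le s<t$, Lemma~\ref{Lemma:3.1} gives
\begin{equation}\label{eq:weighted}
\begin{split}
 &(t+1)^{\frac{K-\ell}\theta}|x|^\ell\,|{\mathcal R}(x,y,t+1,s+1)|\\
 &\qquad\le C\big[H(x-y,t-s)+H(x,t+1)\big]W_t(y,s).
\end{split}
\end{equation}
By \eqref{eq:H} and Young's inequality, $t^a\|H(t+1)\|_q\le C$ and
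$$
 t^a\|H(t-s)*\psi\|_q\le
 \begin{cases}
  C\|\psi\|_1&\text{if }0\le s\le t/2,\\
  Cs^a\|\psi\|_q&\text{if }t/2<s<t.
 \end{cases}
$$
Insert \eqref{eq:weighted} into \eqref{eq:rep} and take the $L^q$ norm in $x$. For
$D(t):=t^a(t+1)^{\frac{K-\ell}\theta}|||u(t)-w(t)|||_{q,\ell}$ we obtain
\begin{equation}\label{eq:master}
\begin{split}
 D(t)&\le C\|W_t(0)\varphi\|_1+C\int_0^t\|W_t(s)f(s)\|_1\,ds\\
 &\qquad+C\int_{t/2}^ts^a\|W_t(s)f(s)\|_q\,ds .
\end{split}
\end{equation}
The weight satisfies
\begin{equation}\label{eq:W}
 W_t(y,s)\le|y|^K+(s+1)^{\frac K\theta},\qquad\lim_{t\to\infty}W_t(y,s)=0 .
\end{equation}
The first property gives
$\|W_t(s)f(s)\|_1+s^a\|W_t(s)f(s)\|_q\le E_{K,q}[f](s)$. Consequently
$$
 D(t)\le C\|\varphi\|_{L^1_K}+C\int_0^tE_{K,q}[f](s)\,ds,
$$
which proves (a).

Now fix $T>0$. For $t>2T$ we keep the part $s<T$ of \eqref{eq:master} unchanged
and get
$$
 D(t)\le C\Big[\|W_t(0)\varphi\|_1+\int_0^T\|W_t(s)f(s)\|_1\,ds\Big]
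 +C\int_T^tE_{K,q}[f](s)\,ds,
$$
with $C$ independent of $T$. By \eqref{eq:W} and dominated convergence, the
bracket tends to zero as $t\to\infty$. Since
$t^{a+\frac{K-\ell}\theta}|||u(t)-w(t)|||_{q,\ell}\le D(t)$, this proves (b).
Letting $t\to\infty$ and then $T\to\infty$ proves (c).
\end{proof}

\begin{remark}\label{Remark:3.1}
(i) The restriction $\theta<2$ was never used, so Theorem~\ref{Theorem:1.1} holds
for every $\theta>0$.

(ii) We used only three properties of $\Lambda$: it is finite, $|\alpha|\le K$ on
it, and $|\alpha|+\theta m>K$ off it. The theorem therefore remains true with the
smaller index set $\{|\alpha|+\theta m\le K\}$, which also occurs in
\cite[Theorem~1.2(b)]{IKM}.

(iii) The lemmas of \cite{IK} also treat $\nabla_x{\mathcal R}$, for the equation
with right-hand side ${\rm div}\,f$. One more space derivative multiplies the
bound \eqref{eq:G} by $\rho(x,t)^{-1}\le t^{-1/\theta}$, and the proof of
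Lemma~\ref{Lemma:3.1} evaluates $G_\theta$ only at times not less than $t-s$.
Hence $\nabla_x{\mathcal R}$ satisfies \eqref{eq:key} with an extra factor
$(t-s)^{-1/\theta}$. Carrying this factor through the time integrals in
\eqref{eq:master} gives the large time estimate \cite[(4.3)]{IK}.
\end{remark}

\begin{remark}\label{Remark:3.2}
Integrability of $E_{K,q}[f]$ on compact subsets of $(0,\infty)$ cannot replace
\eqref{eq:hyp}, even when $u$ and $w$ are well defined. Take $K=\ell=0$, $q=1$ and
$\varphi=0$. Let $f(y,s):=s^{-1}\,{\rm sgn}\,y_1$ for $1<s|y|<2$, and $f:=0$
elsewhere. Then $E_{0,1}[f](s)=Cs^{-N-1}$, and $w=0$ because $f(s)$ is odd.

Fix $t>0$ and let $x=(x_1,0,\dots,0)$ with $x_1\to\infty$. For $s>t/2$ the
function $f$ is bounded and vanishes for $|y|\ge4/t$, so its contribution to
$u(x,t)$ tends to zero by \eqref{eq:G}. For $s\le t/2$ substitute $z=x-y$ and
$\sigma=s|y|$. By \eqref{eq:G} and dominated convergence, this part tends to
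$\int_{\RN}G_\theta(z,t)\,dz\int_1^2\sigma^{-1}\,d\sigma=\log2$. The same holds
for any $x$ with $x_1\to\infty$, so $u(t)-w(t)\notin L^1(\RN)$.
\end{remark}

\end{document}
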